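# Sharp Criteria for the Bifurcations of a Damped Inverted Pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the repeated gains and losses of stability of a damped inverted pendulum whose pivot oscillates vertically. Kim and Hu found numerically, at damping coefficient $\beta=0.2$, that the gains are subcritical and the losses supercritical. We prove that every stabilization above an absolute amplitude is subcritical, for all dampings and frequencies. The type of a destabilization is decided instead by an explicit action integral. Under slow driving this gives a sharp critical damping $\beta_*\in(\sqrt5,\sqrt{10})$. Below $\beta_*$ the Kim–Hu rule holds in every stability window. Above it, the number of subcritical destabilizations grows in proportion to the driving period. In the subcritical range the loss of stability starts no nearby period-doubling cascade, and the pendulum falls.

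## I. Introduction

A damped pendulum on a vertically oscillating pivot obeys
$$x''+cx'+(A\cos t-a)\sin x=0,\qquad c=\beta\Omega,\quad a=\Omega^2. \tag{1}$$
Here $x$ is the angle from the upward vertical, $A$ is the normalized amplitude, $\beta>0$ is the damping coefficient, and $\Omega>0$ is the ratio of the natural to the driving frequency. These are the parameters of Kim and Hu [1], with time and angle rescaled by $2\pi$.

As $A$ increases, the inverted state $x=0$ passes through infinitely many stability windows. Kim and Hu computed the first three for $\beta=0.2$. Each opens subcritically and closes supercritically, pitchforks alternate with period doublings, and a cascade to chaos follows each closing. For the hanging state, Kim and Lee [2] found a similar pattern numerically, except that the first destabilization can be subcritical.

The analytical work known to us concerns other questions. Nonlinear stability at the window boundaries has been studied without damping [3,4]. With damping there are stability criteria based on linearization [5,6], and Cerda and Tirapegui [7] used the WKB method to find the linear threshold of a strongly damped Mathieu equation. Our quantity $B$ below is a linear action of that kind. The new ingredient is a second action $D$, which governs the nonlinear term.

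Section II reduces the problem to the sign of one integral. In Sec. III we determine that sign uniformly in $\beta$ and $\Omega$ (Theorem 1). Section IV gives the critical damping and counts the exceptions to the Kim–Hu rule (Theorem 2). In Sec. V we show that the pendulum falls after such an exception (Theorem 3). Section VI is a summary.

## II. Stability, Bifurcations, and Winding Numbers

This section collects facts valid for all parameters. We use the standard theory of Hill's equation [8].

Putting $x=e^{-ct/2}y$ in the linearization of (1) gives
$$y''=Vy,\qquad V=p-A\cos t,\qquad p=a+c^2/4. \tag{2}$$
Let $\Delta(A)$ be the trace of its period map. The inverted state is linearly stable when $|\Delta|<2\cosh\pi c$. We call an amplitude with $|\Delta|=2\cosh\pi c$ a *threshold*.

At a zero of $\Delta$ there is a solution with $y(t+2\pi)=iy(t)$. Integration over a period gives
$$A\int|y|^2\cos t\,dt=\int(|y'|^2+p|y|^2)\,dt .$$
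Thus all zeros are real and satisfy $|A|>p$. The identity also shows that, as $A>0$ increases, each eigenvalue of $-d^2/dt^2+V$ with this boundary condition crosses zero only downward. The $j$th eigenvalue therefore gives the $j$th positive zero $A_j$ of $\Delta$. Between $A_j$ and $A_{j+1}$, Eq. (2) traverses its $j$th spectral gap. There the winding number is $j/2$ and the multipliers have sign $(-1)^j$.

The function $\Delta$ is even and entire of order at most $1/2$. By Hadamard's factorization, $\log|\Delta|$ is strictly concave between zeros. Hence $(0,A_1)$ contains exactly one threshold, a stabilization. Each $(A_j,A_{j+1})$ contains at most one instability interval, and the crossings at its ends are transversal.

In a gap, choose real solutions with
$$\varphi(t+2\pi)=\pm\rho\,\varphi(t),\quad \rho>1,\qquad \psi(t)=\varphi(-t).$$
Put $W=\varphi'\psi-\varphi\psi'\ne0$ and $g=\varphi\psi/W$. Then
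$$|W|=2|\psi\psi'(0)|=2\rho\,|\psi\psi'(\pi)|,\qquad \frac{d\log\rho}{dA}=-2\int_0^\pi g\cos t\,dt, \tag{3}$$
where the last formula follows by variation of constants.

**Lemma 1.** *In every gap, $\psi(\pi)\psi'(\pi)<0$.*

*Proof.* Replace $V$ by $V-\lambda$. In the variable $(t-\pi)/2$ this is Mathieu's equation with positive parameter $2A$. Its characteristic values are ordered as $a_0<b_1<a_1<b_2<\cdots$ [9]. So at the upper edge of each gap the Floquet solution is even about $\pi$.

Inside the gap, $-\psi'(\pi)/\psi(\pi)$ is finite by (3). Its $\lambda$-derivative is $-\psi(\pi)^{-2}\int_\pi^\infty\psi^2<0$, and it tends to zero at the upper edge. It is therefore positive. ∎

For the nonlinear term we use $w=\tan(x/2)$, the substitution familiar from the overdamped pendulum. Equation (1) becomes
$$w''+cw'+(A\cos t-a)w=fw,\qquad f=\frac{2w'^2}{1+w^2}\ge0. \tag{4}$$
At a threshold $\rho=e^{\pi c}$. Then $u=e^{-ct/2}\varphi$ is the periodic or antiperiodic critical mode, and $v(t)=u(-t)=e^{ct/2}\psi$ solves the adjoint equation. Direct differentiation gives
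$$\alpha:=\frac{vw'-v'w+cvw}{W},\qquad \alpha'=\frac{vfw}{W}. \tag{5}$$

The functional $\alpha$ equals $1$ on $u$ and vanishes on the other Floquet mode. On the center manifold, $w=\xi u+O(\xi^3)$ with $\xi=\alpha(-\pi)$. The reduced Poincaré map is therefore
$$\xi\mapsto\pm\big(\xi+2J\xi^3+O(\xi^5)\big),\qquad J=\int_0^\pi g\,(u'^2+v'^2)\,dt. \tag{6}$$
The bifurcation is a pitchfork for the plus sign and a period doubling for the minus sign. It is **subcritical if $J>0$ and supercritical if $J<0$** [10].

At the first stabilization, $\varphi$ has no zeros and $g(\pi)=-\psi(\pi)/2\psi'(\pi)>0$. So $g>0$ everywhere, and this stabilization is always subcritical. All other thresholds have $A>p$, which we assume from now on.

## III. Bifurcations of the Inverted State

In this section we find the sign of $J$. Put
$$\kappa=\sqrt{\max(V,0)},\qquad \sigma(t)=\int_0^t\kappa,\qquad \ell(t)=\frac{ct}2-\sigma(t),\qquad S=2\sigma(\pi).$$
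Let $0<t_0<t_2<t_1<\pi/2$ be the points where $V=0$, $\kappa=c/4$, and $\kappa=c/2$, respectively. Define
$$G_1=\max_{[0,\pi]}(ct-2\sigma)=\int_0^\pi(c-2\kappa)_+dt,\qquad G_2=\max_{[0,\pi]}(ct-4\sigma)=\int_0^\pi(c-4\kappa)_+dt.$$
The maxima are attained at $t_1$ and $t_2$. Finally, set
$$B=S-\pi c,\qquad G=G_1-G_2,\qquad D=B-G. \tag{7}$$

**Theorem 1.** *There are absolute constants $A_0$ and $C$ such that, for all $\beta,\Omega>0$:*

*(a) Every stabilization with $A\ge A_0$ is subcritical.*

*(b) A destabilization with $A\ge A_0$ is supercritical if $D>C\log A$, and subcritical if $D<-C\log A$.*

We will use the elementary bounds
$$c\le2\sqrt A,\qquad \kappa\le\sqrt{2A},\qquad S\ge2\sqrt A,\qquad \frac{c^3}{16A}\le G\le c. \tag{8}$$
The last pair follows from
$$G=\int_{t_0}^{t_1}\min(2\kappa,c-2\kappa)\,dt=\int_0^{c/2}\min(2\kappa,c-2\kappa)\,\frac{2\kappa\,d\kappa}{A\sin t}. \tag{9}$$

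Let $A\ge2$. We write $F\lesssim H$ if $F\le A^NH$ for an absolute constant $N$, and $F\approx H$ if this holds both ways. Put $\|y\|=|y|+|y'|$.

**Lemma 2.** *Let $y$ solve (2), and let $|t-s|\le2\pi$.*

*(a) $\|y\|(t)\lesssim e^{|\sigma(t)-\sigma(s)|}\|y\|(s)$.*

*(b) Suppose that $V\ge0$ between $s$ and $t$, and that $|y|$ is nondecreasing from $s$ toward $t$. Then the reverse bound also holds. If moreover $|t-s|\ge1/A$, then $|y(t)|\approx|y'(t)|$.*

*(c) Suppose that $z''\pm cz'+(A\cos t-a)h=0$ on an interval of length $1/A$ in $[0,\pi]$ or $[-\pi,0]$, where $h$ has one sign. Then $\int z'^2\gtrsim\min h^2$ on that interval.*

*Proof.* Let $k=\sqrt{1+|V|}$. The variation of $\log k$ over a period is $O(\log A)$.

(a) The logarithmic derivative of $(k^2y^2+y'^2)^{1/2}$ has modulus at most $\kappa+1+|k'|/k$.

(b) We may take $t>s$ and $y,y'\ge0$. Then $n=ky+y'$ satisfies
$$n'=kn+(k'-1)y\ge(\kappa-1-|k'|/k)\,n .$$
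For the last claim, integrate $y'$ and $y''=Vy$ over $[t-1/A,t]$, where $\int V\gtrsim1$.

(c) The monotone function $A\cos t-a$ changes by $\gtrsim1$ over the middle third of the interval. So it has one sign and modulus $\gtrsim1$ on one of the outer thirds. Multiply the equation by a bump function supported there, integrate $z''$ by parts, and apply the Cauchy–Schwarz inequality. ∎

Normalize $\|\psi\|(0)=1$, so that $|W|\le1/2$. By Lemma 1 and convexity, $|\psi|$ is positive and decreasing on $[t_0,\pi]$. Let $X$ solve (2) with $X(t_0)=0$ and $X'(t_0)=1/\psi(t_0)$. Comparing Wronskians, we find a constant $T$ such that
$$\varphi/W=T\psi+X,\qquad g=T\psi^2+X\psi. \tag{10}$$
Lemma 2 gives
$$\|\psi\|\approx e^{-\sigma},\qquad \|X\|\approx e^{\sigma}\qquad\text{on }[0,\pi]. \tag{11}$$
On $[t_0+1/A,\pi-1/A]$ these sizes hold separately for $\psi,\psi'$ and for $X,X'$. Also $X\psi\ge0$ and $XX'\ge0$ on $[t_0,\pi]$.

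Evaluate (10) at $0$ and at $\pi$, using $\|\varphi\|(0)=1$ and $\|\varphi\|(\pi)=\rho\|\psi\|(\pi)$. In any gap we obtain
$$\big|\,|T|-|W|^{-1}\big|\lesssim1,\qquad (\rho-1)e^{-S}\lesssim|W|\lesssim\rho e^{-S}. \tag{12}$$
At a threshold it follows that
$$1+|T|\gtrsim e^B,\qquad |T|\lesssim e^B\ \text{ if }c\ge1,\qquad e^{-B}\lesssim1. \tag{13}$$
The last bound comes from $|W|\le1/2$ if $c\ge1$, and from (8) if $c<1$.

*Proof of Theorem 1.* The function $\ell$ is concave on $[0,\pi]$, with $\ell(0)=0$ and $\ell(\pi)=-B/2$. Hence $\ell\ge\min(0,-B/2)$, and (10)–(13) give
$$\|v\|\lesssim e^{\ell},\qquad \|u\|\lesssim e^{-ct/2-\sigma}+e^{-B-\ell}\lesssim e^{\ell}\qquad\text{on }[0,\pi]. \tag{14}$$

Consider the two positive integrals
$$I_1=\int_{t_0}^\pi X\psi\,(u'^2+v'^2)\,dt,\qquad I_2=\int_0^\pi\psi^2(u'^2+v'^2)\,dt.$$
By (11) and (14), $I_j\lesssim e^{G_j}$. Lemma 2(c), with $z=h=v$ on $[t_j+1/A,t_j+2/A]$, gives the matching lower bounds. The contribution of $X\psi$ to $J$ from $[0,t_0]$ has modulus $\lesssim e^{ct_0}\le e^{G_2}$. Therefore
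$$\frac J{I_2}=T+\frac{I_1}{I_2}+r_1,\qquad \frac{I_1}{I_2}\approx e^{G},\qquad |r_1|\lesssim1. \tag{15}$$

We distinguish two cases, with $C_1$ a sufficiently large absolute constant.

*Case 1: $B<C_1\log A$.* For large $A$, (8) gives $c\ge\sqrt A/2$ and $G\ge\sqrt A/128$. By (13), $|T|\lesssim1$. Thus $J>0$ and $D<0$, in agreement with both assertions.

*Case 2: $B\ge C_1\log A$.* Multiplying (2) by $\psi$ and using Lemma 1, we get
$$A\int_0^\pi\psi^2\cos t\,dt=\int_0^\pi(\psi'^2+p\psi^2)\,dt-[\psi\psi']_0^\pi\ \ge\int_0^\pi\psi'^2dt-\frac{|W|}2\gtrsim1,$$
because $|W|\lesssim A^{-C_1}$. Since $|X\psi|\lesssim1$, Eq. (3) shows that $-d\rho/dA$ has the sign of $T+r_2$, where $|r_2|\lesssim1$. By (13) and the choice of $C_1$, we have $|T|>2(1+|r_1|+|r_2|)$.

At a stabilization, therefore, $T>0$, and (15) gives $J>0$.

At a destabilization, $T<0$ and $|T|\gtrsim e^B$. If $D>C\log A$, then $T$ dominates (15) and $J<0$. If $D<-C\log A$, then $c\ge1$ by (8), so $|T|\lesssim e^B$. Now $I_1/I_2$ dominates and $J>0$. ∎

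By (8), $D\ge2\sqrt A-(\pi+1)c$. So, after enlarging $A_0$, every destabilization with $A\ge\max(A_0,9c^2)$ is supercritical.

## IV. The Critical Damping

In this section we fix $\beta$ and let $\Omega\to\infty$, which is the limit of slow driving. Put
$$\Phi(A)=2\int_0^{t_0}\sqrt{A\cos t-p}\,dt.$$
The ratios $B/\Omega$, $D/\Omega$, and $\Phi/\Omega$ depend only on $\beta$ and $A/\Omega^2$.

**Theorem 2.** *The equation $\min_{A\ge p}D=0$ has a unique solution $\beta=\beta_*$, and $\sqrt5<\beta_*<\sqrt{10}$.*

*(a) Let $\beta<\beta_*$ and $\Omega\ge\Omega_0(\beta)$. For every $n\ge1$, the $n$th window opens subcritically with winding number $(n-1)/2$ and closes supercritically with winding number $n/2$. In particular, pitchforks and period doublings alternate as in [1].*

*(b) Let $\beta>\beta_*$. The number of subcritical destabilizations is $(\gamma(\beta)+o(1))\,\Omega$, where*
$$\gamma(\beta)=\frac1{\pi\Omega}\int_{\{A>p:\ D<0<B\}}\Phi'(A)\,dA>0 .$$

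*(c) Let $A/\Omega^2$ range over a compact set on which $A>p$ and $B>0$, and put*
$$Q=\frac{c^3e^{D}}{4A\sqrt{\sin t_1\sin t_2}} .$$
*For each $\eta>0$ and all large $\Omega$, a destabilization is subcritical if $Q<1-\eta$ and supercritical if $Q>1+\eta$.*

*Proof.* Both $B$ and $D$ have the form $\int_0^\pi F(a-A\cos t)\,dt$. With $\kappa^2=(c^2/4+r)_+$, the respective integrands are
$$F(r)=2\kappa-c,\qquad F(r)=\max\{-c,\ \min(4\kappa-2c,\,2\kappa-c)\}.$$
Each is constant for $r\le-r_0$ and increasing and concave for $r>-r_0$, where $r_0=c^2/4$ and $3c^2/16$, respectively. Put $s_0=a+r_0\le p$. Pairing $t$ with $\pi-t$, we find that the derivative of the integral with respect to $\log A$ is
$$\int_0^{\arccos(s_0/A)}\frac{A\cos t\,dt}{\sqrt{p+A\cos t}}-\int_0^{s_0}\frac{[F'(a-s)-F'(a+s)]\,s\,ds}{\sqrt{A^2-s^2}} .$$
The first integral increases strictly with $A$, and the second decreases. So $B$ and $D$ are strictly convex in $\log A$ for $A\ge p$. Each has at most two zeros and grows like $\sqrt A$.

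Scale to $c=1$, $a=\beta^{-2}$. Then $\min_{A\ge p}D$ is continuous and strictly increasing in $a$. To locate its zero, write
$$S=4\sqrt{2A}\,[E(m)-(1-m)K(m)],\qquad m=\tfrac12(1+p/A),$$
where $K$ and $E$ are the complete elliptic integrals. At fixed $p$, $S$ is least where $K=2E$. The classical values there are $m=0.8261\ldots$ and $E=1.1605\ldots$, so
$$5.30\sqrt p<\min S<5.31\sqrt p .$$

For $\beta^2=10$ we have $p=0.35$, so $\min B<5.31\sqrt{0.35}-\pi<0$, and hence $\min D<0$. For $\beta^2=5$ we have $p=0.45$ and $\min B>0.41$. Inserting $A\sin t\ge\kappa\sqrt{2p-\kappa^2}$ in (9) gives $G\le1/(4\sqrt{0.65})<0.32$, so $\min D>0$. This proves the first assertion.

(a) Here $B\ge D\ge\delta\sqrt A$ for all $A\ge p$, with $\delta=\delta(\beta)>0$. Since $p>\Omega^2$, Theorem 1 and Sec. II give the type of every bifurcation.

It remains to show that no gap is skipped. At the two edges of a gap, the Floquet solutions have opposite parity about $t=0$ [9]. So $|\psi(0)|=|\psi'(0)|$, that is $|W|=1/2$, somewhere inside. There (12) gives $\rho\gtrsim e^S$, whence $\rho>e^{\pi c}$. Each $(A_j,A_{j+1})$ thus contains exactly one instability interval.

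(b) The semiclassical Weyl law [11] states that
$$\#\{j:A_j<A\}=\Phi(A)/\pi+o(\Omega)$$
for fixed $A/\Omega^2$. In particular, $A_{j+1}-A_j=o(\Omega^2)$ in bounded ranges of $A/\Omega^2$.

Remove small neighborhoods, in the variable $A/\Omega^2$, of $A=p$ and of the zeros of $B$ and $D$. For large $\Omega$ the remainder has three parts:

- Where $B<0$, there are no thresholds, by (13).
- Where $D>0$, all destabilizations are supercritical.
- Where $D<0<B$, each gap contains exactly one destabilization, as in (a), and it is subcritical.

Shrinking the neighborhoods gives the count. At the larger zero of $D$ we have $B=G>0$, so $\gamma>0$.

(c) On compact subsets of $(t_0,\pi]$, Eq. (2) has Liouville–Green solutions $\kappa^{-1/2}e^{\pm\sigma}(1+O(1/\Omega))$ with logarithmic derivatives $\pm\kappa+O(1)$ [12]. Since $XX'\ge0$, the solution $X$ is a multiple of the growing one up to an exponentially small relative error.

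At $\pi$, the term $WT\psi$ in $\varphi$ is exponentially negligible. Hence $-\psi'/\psi=\varphi'/\varphi=\kappa+O(1)$ there. It follows that, for some constant $b$,
$$\psi\sim b\kappa^{-1/2}e^{-\sigma},\qquad \frac{v'}v=\frac c2-\kappa+O(1),\qquad X\psi\sim\frac1{2\kappa},\qquad -T\sim\frac1{|W|}\sim\frac{e^B}{2b^2}.$$
By (14), $\|u\|\lesssim1$ on $[0,\pi]$, so $u'$ is negligible in $I_1$ and $I_2$. Laplace's method at $t_1$ and $t_2$ gives
$$I_1\sim\frac{b^2}{c^2}\sqrt{\pi\kappa'(t_1)}\;e^{G_1},\qquad I_2\sim b^4\sqrt{\frac{\pi}{2\kappa'(t_2)}}\;e^{G_2}.$$
As $\kappa'=A\sin t/(2\kappa)$, we get $-TI_2/I_1\sim Q$. Now apply (15). ∎

If $\beta\ge4.2$, then $B=4\sqrt{2p}-\pi c<0$ at $A=p$. For large $\Omega$ the proof of (b) then shows that the very first destabilization is subcritical. Its winding number is of order $\Omega$, rather than $1/2$.

## V. The Fall of the Pendulum

A subcritical branch could turn back at small amplitude and still begin a cascade near the inverted state. In this section we exclude that possibility.

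**Theorem 3.** *Let $0<\varepsilon<1$. Let $A_d$ be a destabilization with $D\le-\varepsilon\sqrt{A_d}$, where $A_d$ is sufficiently large in terms of $\varepsilon$. For all $A\ge A_d$ close enough to $A_d$, the only solution of (1) with $|x|\le\pi-\varepsilon$ for all real $t$ is $x\equiv0$.*

Thus, just above $A_d$, this strip contains no other periodic orbit and no chaotic invariant set. Every motion that does not lie on the stable curve of the inverted state leaves the strip. By taking $\varepsilon$ small, one covers all but an arbitrarily small fraction of the destabilizations counted in Theorem 2(b).

*Proof.* First take $A=A_d$. Suppose that nonzero solutions in the strip exist along a sequence of parameters with $A\to\infty$. In this proof $\lesssim$ and $\approx$ allow factors $e^{o(\sqrt A)}$. We show that $|\alpha|$ in (5) must exceed its own supremum.

By (13), $G\ge\varepsilon\sqrt A/2$. Also $G\le\min(c,G_1,2\sigma(t_1))$, since $G_2\ge ct_1-4\sigma(t_1)$. Put $\delta=\varepsilon/100$ and $L=[t_1-\delta,t_1+\delta]$. By (8), $t_1-t_0>\varepsilon/6$, and $2\sigma\ge B+\varepsilon\sqrt A/2$ on $L$. So $X$ dominates in (10), and
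$$\varphi\varphi'>0,\qquad |\varphi/W|\approx|\varphi'/W|\approx e^{\sigma}\qquad\text{on }L. \tag{16}$$
On $[0,\pi]\setminus L$, concavity and $\ell''=-A\sin t/(2\kappa)$ show that $G_1-2\ell$ is at least a positive multiple of $\sqrt A$.

*Step 1: $f=o(A)$ uniformly in $t$.* Equation (1) gives $|x'|\le2A/c=O(\sqrt A)$. Rescale time by $\sqrt A$ about any sequence of instants. A subsequence converges to a solution of an autonomous, strictly damped pendulum equation that stays in $|x|\le\pi-\varepsilon$ for all time. All equilibria of that equation in the strip have the same energy, so the limit is constant. Hence $x'=o(\sqrt A)$ and $f=o(A)$.

The function $y=e^{ct/2}w$ solves $y''=(V+f)y$. It therefore obeys Lemma 2(a) in the present sense: use $k^2=1+\sup f+|V|$ in the proof.

*Step 2: an envelope.* Put
$$R_n=\|w\|(2\pi n-t_1),\qquad R=\sup_nR_n,\qquad r=Re^{-G_1/2},$$
so that $0<R\lesssim1$. Translate any period to $[-\pi,\pi]$. Forward propagation from $-t_1$ gives $\|y\|(t)\lesssim re^{\sigma(t)}$ on $[-t_1,t_0]$, where we recall that $\sigma$ is odd.

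On $[t_0,2\pi-t_1]$ we have $|y|''\ge V|y|$. The maximum principle and Lemma 2(b) give $|y|\lesssim r(e^{-\sigma}+e^{\sigma-B})$ there. The same bound holds for $y'$, because $|y''|\le3A|y|$. Using $\sigma(2\pi-t)=S-\sigma(t)$, we obtain in every period, for $0\le t\le\pi$,
$$\|w\|(-t)\lesssim re^{\ell(t)},\qquad \|w\|(t)\lesssim r\big(e^{-ct/2-\sigma(t)}+e^{-B-\ell(t)}\big). \tag{17}$$

By (10)–(13), $|v(-t)/W|\lesssim e^{-\ell}(1+e^{B-2\sigma})$ and $|v(t)/W|\lesssim e^{B+\ell}$. Equation (5) now yields
$$|\alpha'(-t)|\lesssim r^3\big(e^{2\ell(t)}+e^{B+G_2}\big),\qquad |\alpha'(t)|\lesssim r^3e^{B}.$$
Note that $B+G_2=G_1+D$. So, outside the intervals $L_n=2\pi n-L$,
$$|\alpha'|\le e_0:=r^3e^{G_1-\eta\sqrt A} \tag{18}$$
for some fixed $\eta\in(0,\delta)$.

*Step 3: the intervals $L_n$.* Call $L_n$ *active* if $yy'>0$ at its left end. In that case $yy'>0$ throughout $L_n$. After translation to $n=0$,
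$$\alpha(-t)=\frac{\varphi(t)y'(-t)+\varphi'(t)y(-t)}W,\qquad \alpha'(-t)=\frac{f(-t)\,\varphi(t)y(-t)}W. \tag{19}$$
By (16), $|\alpha|$ is nondecreasing on an active interval, and $|\alpha|\approx R_ne^{-G_1/2}$ at its center. The upper bound in this estimate holds at the center of every $L_n$.

If $L_n$ is not active, convexity shows that $|y|$ and $|y'|$ decrease from $2\pi(n-1)+t_0$ to the left end of $L_n$. Then (17) and Lemma 2(a) give $\|w\|\lesssim re^{3\delta\sqrt A}$ on $L_n$. Since $G_1\ge50\delta\sqrt A$, it follows that $R_n\lesssim Re^{-22\delta\sqrt A}$. Also $|v/W|\lesssim1$ on $L_n$, so (18) holds there too.

We conclude that $|\alpha|'\ge-e_0$ almost everywhere.

*Step 4: the contradiction.* Let $\alpha^*=\sup|\alpha|<\infty$. An interval with $R_n\ge R/2$ is active, so $\alpha^*\gtrsim r$. Thus $e_0=rR^2e^{-\eta\sqrt A}$ is exponentially smaller than $\alpha^*$.

Start at an instant where $|\alpha|\ge\alpha^*-e_0$. During the next two periods,
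$$\alpha^*-14e_0\le|\alpha|\le\alpha^*.$$
These periods contain a whole interval $L_n$, with center $\tau$ say. There $R_n\gtrsim R$, so $L_n$ is active.

Convexity gives $|w|\gtrsim R$ on $[\tau+1/A,\tau+2/A]$. Lemma 2(c), with $z=x$ and $h=\sin x$, then gives $\int f\ge\frac12\int x'^2\gtrsim R^2$ on that interval. By (19), $|\alpha|$ increases there by an amount $\gtrsim R^3e^{-G_1/2}=r^3e^{G_1}$. This exceeds $14e_0$, a contradiction.

*Step 5: nearby amplitudes.* Now fix the parameters and let $A\downarrow A_d$. By compactness and the case just proved, solutions confined to the strip tend to zero uniformly in $t$, together with their derivatives. Their Poincaré orbits therefore lie on the local center manifold.

On that manifold $|\xi|$ increases strictly for $\xi\ne0$, because $J>0$ and the critical multiplier has modulus at least one. Only the zero orbit can remain. ∎

## VI. Summary

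We have determined the bifurcations of the inverted state at large amplitude, uniformly in damping and frequency. The stabilizations are subcritical, as Kim and Hu observed. The destabilizations follow the sign of the action $D$. Under slow driving their rule holds in every window below the critical damping $\beta_*$. Above $\beta_*$ it fails in a number of windows proportional to $\Omega$, and in almost all of these the pendulum falls when stability is lost.

The constants $A_0$ and $C$ have not been computed. Theorem 1 therefore leaves open the bounded parameter region $a+c^2/4<A<A_0$, apart from the first stabilization. We have not treated the cascades that follow supercritical destabilizations.
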